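\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\ext}{\triangleright}
\DeclareMathOperator{\PSh}{Pr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
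\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Opd}{Opd}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\CSeg}{CSeg}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Dis}{Dis}
\DeclareMathOperator*{\colim}{colim}

\title[Operads over operadic $\infty$-categories]{Operads over operadic
$\infty$-categories: the plus construction and rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that operads over any operadic category can be rectified: the
  $\infty$-category of homotopy-coherent operads is the localisation of the
  category of strict simplicial ones. No axioms beyond those of Batanin and
  Markl are needed. The result comes from a theorem valid for every operadic
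  $\infty$-category $X$: the free operad on a collection $E$ is the initial
  solution of $P\simeq I\sqcup E\circ P$. This computes the $\infty$-operad
  $X^+$ which governs $X$-operads in all symmetric monoidal
  $\infty$-categories, and shows that for an ordinary operadic category it is
  a $\Sigma$-free operad in sets. We also prove a Rezk completion theorem over
  $X$, and deduce that, for every operator category $\Phi$, Barwick's complete
  Segal $\Phi$-operads are presented by simplicial coloured $\Phi$-operads.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

In an operadic category $\OO$, as defined by Batanin and Markl~\cite{BM1},
each morphism $f:T\to S$ has a finite family of formal fibres $f^{-1}(j)$,
$j\in|S|$. An $\OO$-operad is a family of objects $P(T)$ with units and
compositions
\[
\gamma_f: P(S)\otimes\bigotimes_{j\in|S|}P(f^{-1}(j))\longrightarrow P(T),
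\]
subject to one associativity law and two unit laws. Symmetric, planar and
braided operads, Batanin's $n$-operads and the hyperoperads of Getzler and
Kapranov are all of this form. Building on \cite{GKW}, Batanin, Kock and
Weber~\cite{BKW} encoded $\OO$ in a simplicial object, its operadic nerve, and
identified $\OO$-operads in sets with certain maps into the nerve, the IKEO
maps. They also proposed a notion of operadic $\infty$-category.

Two questions about the operads themselves remain. The first asks which
operad governs them. Batanin and Markl announce in the introduction of
\cite{BM2} a plus construction $\OO^+$, analogous to that of Baez and
Dolan~\cite{BD}, and defer it to a later paper; we know of no published
account. Free operads are described in \cite{BM3}, in the variant with partial
compositions, under five additional axioms. These exclude, among other
examples, the operadic categories of $n$-ordinals.

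The second question is whether the strict definition has the correct homotopy
theory. An IKEO map in spaces carries a coherence for every chain of morphisms
in $\OO$, whereas the strict axioms involve only chains of length at most two.
The same question arises for the operator categories $\Phi$ of
Barwick~\cite{Bar}, who defines $\infty$-operads over $\Phi$ as a homotopical
replacement for strict ones. For the trivial operator category the comparison
is a theorem of Bergner~\cite{Ber}. For finite sets it follows from
Cisinski--Moerdijk~\cite{CM} and Chu--Haugseng--Heuts~\cite{CHH}, and
Chu--Haugseng~\cite{CH1} give an enriched version. These proofs for finite
sets pass through the dendroidal category, and so rely on composing at one
input at a time. In a general operadic category this is impossible, since a
morphism with several nontrivial fibres need not factor at all.

\subsection*{Contributions of this paper}

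We answer both questions, for all operadic categories and all operator
categories. In short:

\begin{quote}
  {\em The axioms of an operadic category already force every coherent operad
  over it to be equivalent to a strict one.}
\end{quote}

{\em Free operads.} We define an operadic $\infty$-category to be a presheaf
$X$ on level trees satisfying the decalage condition proposed in \cite{BKW}.
The use of level trees makes the cardinality functor part of the data.
Operadic categories, operator categories, $\infty$-operads and upper $2$-Segal
spaces are examples. Collections over $X$ have a unit $I$ and a product
\[
(E\circ B)(T)=\sum_{f:T\to S}E(S)\times\prod_{j\in|S|}B(f^{-1}(j)),
\]
introduced in the strict case by Lack~\cite{Lack}. It is not associative in
general.

\medskip
\noindent{\bf Theorem.} (\ref{thm:free}) {\em For every operadic
$\infty$-category $X$, the free $X$-operad on $E$ is the initial algebra of
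the functor $B\mapsto I\sqcup E\circ B$.}
\medskip

{\em The plus construction.} A \emph{dissection} of an object $T$ is either a
witness that $T$ is trivial, or a morphism $T\to S$ together with a dissection
of each fibre. The codomains of the morphisms used are the labels of its
\emph{nodes}. We define $X$-operads in any symmetric monoidal
$\infty$-category $\VV$, and obtain:

\medskip
\noindent{\bf Theorem.} (\ref{thm:plus}) {\em The $X$-operads in $\VV$ are the
algebras of an $\infty$-operad $X^+$, independent of $\VV$. Its operations
with output $T$ are the dissections of $T$, and the inputs of a dissection are
its nodes.}
\medskip

{\em Rectification.} When $X$ is ordinary, the dissections form a set. Hence
the higher coherences contribute no homotopy to $X^+$, and we arrive at our
main result.

\medskip
\noindent{\bf Main Theorem.} (\ref{thm:coherence}, \ref{thm:rect},
\ref{thm:coloured}) {\em Let $X$ be the nerve of an operadic category or of an
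operator category.
\begin{enumerate}
\item $X^+$ is a $\Sigma$-free coloured operad in sets. Its algebras in an
ordinary symmetric monoidal category are the strict operads.
\item The $\infty$-category of $X$-operads in spaces is the localisation of
the category of strict simplicial operads at the weak equivalences.
\item The $\infty$-category of complete Segal operads over $X$ is the
localisation of the category of strict simplicial coloured operads at the
Dwyer--Kan equivalences.
\end{enumerate}}
\medskip

Part (1) supplies the plus construction announced in \cite{BM2}
(Remark~\ref{rem:triad}), and it extends (2) to other model categories. Part
(3) presents Barwick's complete Segal $\Phi$-operads by strict ones for every
$\Phi$, perfect or not. For the iterated wreath products of the category of
finite ordinals, the strict operads in question are the coloured versions of
Batanin's $(n{-}1)$-terminal $n$-operads (see the introduction of \cite{Bar}).
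For finite sets we get a proof of the known comparison which uses no
dendroidal sets.

\medskip
{\em The method.} We never construct the composition of dissections by hand.
Instead we recover an operad from its category of left modules, in which it is
the free object on the units. Modules are left fibrations over a pullback of
the \emph{lower} decalage $DX\to X$. The axiom for an operadic
$\infty$-category concerns the \emph{upper} decalage, and it makes $DX\to X$ a
culf map. It follows that freely adding composites to a presheaf over $X$ does
not change its modules. A module over a free operad is therefore just an
action of the generators, and the free one can be written down. The same
argument proves the completion theorem needed for (3).

\medskip
{\em Earlier work.} Computing a free monoid through its actions is an idea of
Kelly~\cite{Kel}; see \cite[Appendix~B]{BCN} for monoidal $\infty$-categories.
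Initial-algebra constructions of monoids in ordinary skew monoidal categories
appear in \cite{BHL}, and in view of \cite{Lack} the recursion for operads in
\emph{sets} is of that kind. What we prove is that it remains correct for
coherent operads. An operad governing non-unital Markl operads is given by
Trnka~\cite{Trn}, and Walde~\cite{Wal} relates $2$-Segal spaces to
$\infty$-operads. The good behaviour of culf maps under base change is known
for simplicial spaces from Hackney--Kock~\cite{HK}; related exponentiability
criteria are in \cite{BLR}. The passage from fixed to varying colours follows
the pattern of \cite{GH,CH1}.

\subsection*{Outlook}

We have not shown that every simplicial space satisfying the equation of
\cite{BKW} comes from a presheaf on level trees. Our results with varying
colours are proved for operads in spaces only. Finally, since free operads are
now available over every operadic category, one may ask how much of the Koszul
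duality of \cite{BM3} survives without the additional axioms. We do not
address this here.

\section{Operadic $\infty$-categories}

We write $\Sp$ for the $\infty$-category of spaces and $\PSh(\mathcal C)$ for
presheaves of spaces. For a space $A$, the symbol $\sum_{a\in A}$ denotes a
colimit indexed by $A$, and $A\cdot W$ denotes a copower. Colimits of
presheaves are stable under pullback, and the functor
$W\mapsto\PSh(\mathcal C)_{/W}\simeq\PSh(\mathcal C_{/W})$ takes colimits to
limits \cite[6.1.3.9]{HTT}. We call the latter fact \emph{descent}. Given
$Z\to W$ and an element $w$ of $W$, we write $Z(w)$ for the fibre over $w$.

\subsection*{Level trees}

A \emph{tree} of height $n\ge0$ is a chain of finite sets
$t=(t_0\to\cdots\to t_n)$ with $t_n$ a singleton. Its \emph{edges} are the
elements of all the $t_i$, and its \emph{leaves} are the elements of $t_0$.
Each $v\in t_i$ with $i>0$ also names a \emph{vertex}. The output of this
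vertex is the edge $v$, and its inputs are the edges in $t_{i-1}$ which map to
$v$.

A morphism $s\to t$, with $s$ of height $m$, consists of a map
$\theta:[m]\to[n]$ in $\Delta$, an element $r\in t_{\theta(m)}$, and an
isomorphism of $s$ with the chain of fibres over $r$ of
$t_{\theta(0)}\to\cdots\to t_{\theta(m)}$. This defines the category $\TT$,
called $\Delta^1_\FF$ in \cite{CHH}. We identify trees with representable
presheaves. A morphism is \emph{active} if $\theta$ preserves the endpoints,
and \emph{inert} if $\theta$ is the inclusion of an interval. Every morphism
factors, uniquely up to isomorphism, as an active map followed by an inert
one, its \emph{inert part}. Active maps are bijective on leaves.

We write $\eta$ for the tree of height $0$. Trees of height $1$ are
\emph{corollas}, and trees of height $\le1$ are \emph{elementary}. The trees
with all $t_i$ singletons form a full subcategory $\Delta\simeq\TT_{/\eta}$,
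so presheaves over $\eta$ are simplicial spaces.

The inert maps into $t$ span a full subcategory $\In(t)\subset\TT_{/t}$. It is
equivalent to the poset of triples $(i,j,r)$ with $i\le j$ and $r\in t_j$. Let
$\El(t)\subset\In(t)$ consist of those with elementary domain. This is the
poset of edges and vertices, in which each vertex lies above its inputs and
its output.

A map $Z\to W$ in $\PSh(\TT)$ is \emph{culf} if the corresponding presheaf on
$\TT_{/W}$ inverts active maps. Equivalently,
$Z(t)\to Z(s)\times_{W(s)}W(t)$ is an equivalence for each active $s\to t$.

\begin{lemma}\label{lem:culftree}
  Left Kan extension along $\iota:\In(t)\to\TT_{/t}$ identifies $\PSh(\In(t))$
  with the culf maps to $t$. In particular every culf map to $t$ is a colimit
  of inert maps $u\to t$.
\end{lemma}

\begin{proof}
  Taking the inert part is a left adjoint $\lambda$ to $\iota$, so
  $\iota_!\simeq\lambda^*$. This functor is fully faithful, and its image
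  consists of the presheaves inverting the unit of the adjunction. The unit is
  active, and $\lambda$ inverts all active maps.
\end{proof}

The \emph{Segal core} of $t$ is $\Sc(t)=\colim_{e\in\El(t)}e$. Computing this
colimit in $\PSh(\In(t))$, we see that $\Sc(t)\subset t$ is the subpresheaf of
maps whose inert part is elementary. Hence
\begin{equation}\label{eq:core}
  \Sc(t)\times_t u=\Sc(u)\qquad\text{for inert }u\to t.
\end{equation}
Let $J\to\eta$ be the simplicial set obtained from $\Delta^3$ by collapsing
the edge $02$ to one point and the edge $13$ to another. A Segal space is
complete precisely when it is local for $J\to\eta$; see \cite{Rezk,Bar}.

A map $Y\to X$ is a \emph{Segal fibration} if it is right orthogonal to all
the maps $\Sc(t)\to t$. This means that $Y(x)\simeq\lim_{e\in\El(t)}Y(x_e)$
for all $x\in X(t)$, where $x_e$ is the restriction of $x$ to $e$. It is
\emph{complete} if it is also right orthogonal to $J\to\eta$. By
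\cite[5.5.5.7]{HTT}, these are the right classes of two factorisation systems.
We call the maps in the left classes \emph{Segal extensions} and
\emph{complete Segal extensions}, respectively. Each left class is the
smallest saturated class containing the listed maps. Here \emph{saturated}
means containing the equivalences and closed under composition, cobase change
and colimits of arrows. Checking on the listed maps gives:

\begin{lemma}\label{lem:colours}
  If $Y\to Y'$ is a Segal extension then $Y(\eta)\to Y'(\eta)$ is an
  equivalence. If it is a complete Segal extension then this map is surjective
  on $\pi_0$. \qed
\end{lemma}

\subsection*{The definition}

For $X\in\PSh(\TT)$ and $n\ge-1$, let $\OO_n$ be the colimit of $X$ over the
groupoid of trees of height $n+1$. Extending a map $[m]\to[n]$ by
$m+1\mapsto n+1$ makes $\OO_0,\OO_1,\dots$ into a simplicial space.

\begin{definition}\label{def:opcat}
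  The presheaf $X$ is an \emph{operadic $\infty$-category} if $\OO_\bullet$ is
  a Segal space. Equivalently, for each tree $t$ of height $n$ and each
  $0\le i<n$, the following square is a pullback:
  \begin{equation}\label{eq:upper}
  \begin{tikzcd}
    X(t_0\to\cdots\to t_n)\ar[r]\ar[d] & X(t_0\to\cdots\to t_i\to t_n)\ar[d]\\
    X(t_i\to\cdots\to t_n)\ar[r] & X(t_i\to t_n).
  \end{tikzcd}
  \end{equation}
  It is \emph{ordinary} if moreover $X(\eta)$ is a set, $\OO_0$ is a $1$-type,
  and the fibres $\OO(T,S)$ of $\OO_1\to\OO_0\times\OO_0$ are sets.
\end{definition}

The two forms of the condition agree because the groupoids of trees of the
four shapes in \eqref{eq:upper} themselves form a pullback square.

The points of $\OO_0$ are the \emph{objects} of $X$. The \emph{cardinality}
$|T|$ of an object is the set of leaves of its corolla. A point of
$X(t_0\to t_1\to t_2)$ is a \emph{morphism} $f:T\to S$, with $|T|=t_0$ and
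$|S|=t_1$. Its restriction to the vertex $j\in t_1$ is the \emph{fibre}
$f^{-1}(j)$. The degeneracy $X(\eta)\to\OO_0$ picks out the \emph{trivial}
objects.

\begin{remark}
  Extend $X$ to chains of finite sets with $t_n$ arbitrary, by taking the
  product over $t_n$, and take the colimit over the groupoid of such chains.
  The result is a simplicial space whose $n$th term is the free commutative
  monoid $\mathsf S\OO_{n-1}$ and whose upper decalage is
  $\mathsf S\OO_\bullet$. This is the equation proposed in \cite{BKW}.
\end{remark}

\begin{example}\label{ex:strict}
  An operadic category \cite{BM1} is a category $\OO$ with a chosen terminal
  object in each component (the trivial objects), a functor $|-|$ to the
  skeletal category $\FF$ of finite sets, and fibre functors
  $\varphi_{R,i}:\OO/R\to\OO$ for $i\in|R|$. In the numbering of \cite{BKW},
  the axioms are as follows. (A1) Trivial objects have cardinality $1$. (A2)
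  Fibres of identities are trivial. (A3) The functor $|-|$ commutes with the
  fibre functors. (A4) The fibre functor of a trivial object is the domain
  functor. (A5) For $g:S\to R$ and $j\in|S|$ over $i\in|R|$, the functor
  $\varphi_{S,j}$ is obtained by applying $\varphi_{R,i}$ and then taking the
  fibre at the point of $|g^{-1}(i)|$ corresponding to $j$.

  Let $\N\OO(t)$ be the set of chains $T_0\to\cdots\to T_n$ with $T_n$
  trivial, together with an isomorphism $|T_\bullet|\cong t$. A morphism
  $(\theta,r)$ acts by applying the fibre functor at $r$ to
  $T_{\theta(0)}\to\cdots\to T_{\theta(m)}$. This is well defined by (A2) and
  (A3), preserves identities by (A4), and preserves composition by (A5). The
  simplicial space $\OO_\bullet$ is the usual nerve of $\OO$. So $\N\OO$ is an
  ordinary operadic $\infty$-category.
\end{example}

\begin{example}\label{ex:operator}
  An operator category \cite{Bar} is an essentially small category $\Phi$ with
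  finite hom-sets, a terminal object $1$, and pullbacks along all maps
  $1\to S$. Put $|S|=\Phi(1,S)$. Let $\Delta^1_\Phi$ be the full subcategory
  of Barwick's category $\Delta_\Phi$ spanned by the chains
  $T_0\to\cdots\to T_n$ with $T_n$ terminal. A morphism into such a chain is
  determined, up to unique isomorphism, by $\theta$ and a point of
  $T_{\theta(m)}$. Therefore $|-|:\Delta^1_\Phi\to\TT$ is a right fibration.
  Let $\N\Phi$ be the corresponding presheaf. Here $\OO_n$ is the groupoid of
  $n$-chains in $\Phi$, so $\N\Phi$ is an ordinary operadic $\infty$-category.
\end{example}

Every presheaf which is Segal over the point satisfies \eqref{eq:upper}, so
$\infty$-operads in Barwick's model are examples too. The examples lying over
$\eta$ are the upper $2$-Segal spaces; compare \cite{GKW,Hac}.

\subsection*{Operads and collections}

From now on $X$ is an operadic $\infty$-category.

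\begin{definition}
  An \emph{$X$-operad} is a Segal fibration $Y\to X$ such that
  $Y(\eta)\to X(\eta)$ is an equivalence. Equivalently, it is a presheaf $P$
  on $\TT_{/X}$ with $P(x)\simeq\prod_vP(x_v)$, where $v$ runs over the
  vertices. We write $\Opd(X)$ for the $\infty$-category of $X$-operads.
\end{definition}

This is the IKEO condition of \cite{BKW}, stated for presheaves on $\TT$.

Put $\Coll(X)=\Sp_{/\OO_0}\simeq\Fun(\OO_0,\Sp)$. Let $I$ be the collection
$X(\eta)\to\OO_0$, and for collections $E$ and $B$ put
\[
(E\circ B)(T)=\sum_{f:T\to S}E(S)\times\prod_{j\in|S|}B(f^{-1}(j)).
\]
The sum is indexed by the fibre at $T$ of the domain map $\OO_1\to\OO_0$.
Restricting an operad $P$ to corollas gives a collection, again written $P$.
Restriction along the active maps from corollas to trees of height $0$ and $2$
gives the \emph{unit} $I\to P$ and the \emph{composition} $P\circ P\to P$.

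\section{Decalage and modules}

\subsection*{The lower decalage}

For a tree $t$ and a map of finite sets $k\to t_0$, let $k\ext t$ be the tree
$(k\to t_0\to\cdots\to t_n)$. The pairs $(k,t)$ form a category $\TT'$, whose
morphisms are the maps $k'\ext s\to k\ext t$ sending the new level to the new
level and old levels to old levels. The projection $\TT'\to\TT$ is a right
fibration. So for $Y\in\PSh(\TT)$ we can define a presheaf
\[
DY(t)=\sum_{k\to t_0}Y(k\ext t),
\]
the sum being over the groupoid of finite sets over $t_0$. The inert maps
$t\to k\ext t$ induce a natural map $DY\to Y$.

Note that $DX(\eta)=\OO_0$. A point of $DX$ over a corolla is a morphism
$f:T\to S$. Its input edges are the fibres of $f$, its output edge is $T$, and
its image in $X$ is $S$.

The next lemma is the only place where the proof of Theorem~\ref{thm:free}
uses \eqref{eq:upper}. Its last step is the retract argument of \cite{FGKPW}.

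\begin{lemma}\label{lem:culf}
  The map $DX\to X$ is culf.
\end{lemma}

\begin{proof}
  Call $a:s\to t$ \emph{good} if $DX(t)\to DX(s)\times_{X(s)}X(t)$ is an
  equivalence. Good maps are closed under retracts. If $b$ is good, then $a$
  is good if and only if $ab$ is. An active map $a$ identifies $s_0$ with
  $t_0$, so it is good as soon as
  $X(k\ext t)\to X(k\ext s)\times_{X(s)}X(t)$ is an equivalence for all $k$.

  If $t$ has height $n\ge1$, the active map $(t_0\to t_n)\to t$ is good, by
  \eqref{eq:upper} for $k\ext t$ with $i=1$. Hence all active maps between
  trees of positive height are good. An active map out of $\eta$ is
  invertible, so only the maps to $\eta$ remain. By precomposition with an
  active map from a corolla, it suffices to treat $[1]\to[0]$ in
  $\Delta\subset\TT$. This map is a retract of the good map
  $(0,0,1):[2]\to[1]$. On domains the section and retraction are
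  $(0,1):[1]\to[2]$ and $(0,1,1):[2]\to[1]$. On codomains they are
  $(0):[0]\to[1]$ and $[1]\to[0]$.
\end{proof}

\begin{lemma}\label{lem:basechange}
  Complete Segal extensions are stable under base change along culf maps.
\end{lemma}

\begin{proof}
  Consider the class of maps $A\to B$ whose base change along every culf map
  $Z\to B$ is a complete Segal extension. It is saturated, because colimits
  and culf maps are both stable under pullback. By Lemma~\ref{lem:culftree}
  and \eqref{eq:core}, the base change of $\Sc(t)\to t$ along a culf map is a
  colimit of maps $\Sc(u)\to u$. By Lemma~\ref{lem:culftree} again, a culf map
  to $\eta$ has the form $F\cdot\eta\to\eta$ for a space $F$, and the base
  change of $J\to\eta$ is then $F\cdot J\to F\cdot\eta$. So the class contains
  the generators.
\end{proof}

\subsection*{Left fibrations}

A map $Z\to W$ is a \emph{left fibration} if it is right orthogonal to the
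leaf inclusions $t_0\cdot\eta\to t$. This says that
\begin{equation}\label{eq:leaf}
  Z(w)\longrightarrow\prod_{\ell\in t_0}Z(w_\ell)
\end{equation}
is an equivalence for all $w\in W(t)$. Left fibrations are the right class of
a factorisation system, whose left class we call \emph{left anodyne}. They
span a full subcategory $\LFib(W)\subset\PSh(\TT)_{/W}$. Since \eqref{eq:leaf}
is a condition on each element $w$ separately, descent shows that $\LFib$
takes colimits to limits.

\begin{lemma}\label{lem:lefttree}
  Restriction identifies $\LFib(t)$ with the full subcategory of
  $\PSh(\El(t))$ of those $Z$ for which $Z(v)\to\prod_eZ(e)$ is an equivalence
  for each vertex $v$, where $e$ runs over the inputs of $v$.
\end{lemma}

Thus a left fibration over $t$ amounts to a space $Z_e$ for each edge and a
\emph{structure map} $\prod_eZ_e\to Z_v$ for each vertex.

\begin{proof}
  Left fibrations are culf, since active maps are bijective on leaves. By
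  Lemma~\ref{lem:culftree}, $\LFib(t)$ therefore consists of the presheaves
  $Z$ on $\In(t)$ satisfying \eqref{eq:leaf} for all $u\in\In(t)$.

  Suppose that $Z$ satisfies \eqref{eq:leaf} at the vertices. Let $L_i$ be the
  limit of $Z$ over the edges and vertices of $u$ of level at most $i$. Then
  $L_0=\prod_{\ell\in u_0}Z(\ell)$, and $L_i\to L_{i-1}$ is a base change of
  the map from the product of $Z$ over the vertices of level $i$ to its
  product over the edges of level $i-1$. That map is an equivalence. Hence
  $\lim_{\El(u)}Z\simeq\prod_{\ell\in u_0}Z(\ell)$. So \eqref{eq:leaf} holds
  for all $u$ if and only if $Z$ is right Kan extended from $\El(t)$. Right
  Kan extension along a full inclusion is fully faithful.
\end{proof}

\begin{lemma}\label{lem:leftinv}
  The functor $\LFib$ takes complete Segal extensions to equivalences.
\end{lemma}

\begin{proof}
  The maps inverted by $\LFib$ form a saturated class, so we check the
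  generators. We have $\LFib(\Sc(t))\simeq\lim_{e\in\El(t)}\LFib(e)$. Descent
  also gives $\PSh(\El(t))\simeq\lim_{e\in\El(t)}\PSh(\El(e))$, and the
  conditions of Lemma~\ref{lem:lefttree} on the two sides correspond. So
  $\LFib(t)\simeq\LFib(\Sc(t))$.

  A left fibration over $J$ pulls back on $\Delta^3$ to a sequence
  $Z_0\to Z_1\to Z_2\to Z_3$ in which $Z_0\to Z_2$ and $Z_1\to Z_3$ are
  equivalences. All three maps are then equivalences. So the left fibrations
  over $J$ are the presheaves on $\TT_{/J}$ which invert every morphism. Since
  $J$ is weakly contractible, $\LFib(J)\simeq\Sp\simeq\LFib(\eta)$.
\end{proof}

\subsection*{Modules}

\begin{definition}
  For any map $Y\to X$, the $\infty$-category of \emph{$Y$-modules} is
  $\Mod(Y)=\LFib(Y\times_XDX)$.
\end{definition}

For an operad $P$, a module is a collection $B$ with a coherent action
$P\circ B\to B$. Lemmas~\ref{lem:culf}, \ref{lem:basechange}
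and~\ref{lem:leftinv} combine to give:

\begin{proposition}\label{prop:invariance}
  If $j:Y\to Y'$ is a complete Segal extension over $X$, then
  $j^*:\Mod(Y')\to\Mod(Y)$ is an equivalence. \qed
\end{proposition}

We next describe some free modules. For a presheaf $Y$ and a map of spaces
$A\to Y(\eta)$, put
\[
D^AY(t)=\sum_{k\to t_0}Y(k\ext t)\times_{Y(\eta)^k}A^k ,
\]
using restriction to the leaves of $k\ext t$. For $A=Y(\eta)$ this is $DY$.
The projection $D^AY\to DY$ is a left fibration, since $k$ is the disjoint
union of its fibres over $t_0$. The degeneracy $[1]\to[0]$ induces a
\emph{unit map} $A\cdot\eta\to D^AY$.

\begin{lemma}\label{lem:unit}
  The unit map $A\cdot\eta\to D^AY$ is left anodyne.
\end{lemma}

\begin{proof}
  Write $Y$ as a colimit of trees $t\to Y$, and put
  $A_t=A\times_{Y(\eta)}t(\eta)$. As colimits are stable under pullback, the
  unit map is the colimit of the unit maps $A_t\cdot\eta\to D^{A_t}t$. So we
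  may assume that $Y=t$. Then $A$ is a family of spaces $A_e$ indexed by the
  edges.

  Put $t^{\ge i}=(t_i\to\cdots\to t_n)$. A map $k\ext s\to t$ is given by the
  level $i$ to which $k$ is sent and a map $s\to t^{\ge i}$; the set $k$ is
  then determined up to unique isomorphism. Therefore
  \[
  Dt=\coprod_{i=0}^n t^{\ge i}.
  \]
  Over the summand $t^{\ge i}$, the presheaf $D^At$ is the left fibration $Z$
  with $Z_e=\prod_\ell A_\ell$, where $\ell$ runs over the elements of $t_i$
  which map to $e$. All structure maps of $Z$ are equivalences, and the unit
  map is the inclusion of the fibres $A_\ell$ over the leaves of $t^{\ge i}$.

  Let $Z'$ be any left fibration over $t^{\ge i}$. By
  Lemma~\ref{lem:lefttree}, a map $Z\to Z'$ consists of maps $Z_e\to Z'_e$ and
  a commutative square for each vertex. The structure maps of $Z$ being
  invertible, the square at a vertex and the map at its output are determined,
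  up to contractible choice, by the maps at its inputs. By induction on the
  level,
  \[
  \Map(Z,Z')\simeq\prod_{\ell\in t_i}\Map(A_\ell,Z'_\ell).
  \]
  Hence $Z$ is the reflection of $\coprod_\ell A_\ell\cdot\eta$ into
  $\LFib(t^{\ge i})$, and the map to a reflection is left anodyne.
\end{proof}

Suppose that $Y\to X$ is a Segal fibration. The poset $\El(k\ext t)$ is
obtained from $\El(t)$ by attaching one corolla at each leaf of $t$. So the
space of lifts of $x\in X(k\ext t)$ extending a given lift $y\in Y(t)$ is the
product, over the leaves $\ell$ of $t$, of the spaces of lifts of these
corollas with output $y_\ell$. This says that $DY\to Y\times_XDX$ is a left
fibration. Consequently $D^AY$ is a $Y$-module, for every $A$.

For arbitrary $Y\to X$, the unit map gives $Y(\eta)\cdot\eta\to Y\times_XDX$.
We call its reflection into $\Mod(Y)$ the \emph{free module on the units}.

\begin{proposition}\label{prop:key}
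  Let $j:Y\to Y'$ be a complete Segal extension over $X$, with $Y'\to X$ a
  Segal fibration, and put $A=Y(\eta)$. Then $j^*D^AY'$, with its unit map, is
  the free $Y$-module on the units.
\end{proposition}

\begin{proof}
  Put $W=Y\times_XDX$ and $W'=Y'\times_XDX$. For a $Y'$-module $Z$,
  Proposition~\ref{prop:invariance} and Lemma~\ref{lem:unit} give
  \begin{align*}
  \Map_{/W}(j^*D^AY',j^*Z)&\simeq\Map_{/W'}(D^AY',Z)\\
  &\simeq\Map_{/W'}(A\cdot\eta,Z)\simeq\Map_{/W}(A\cdot\eta,j^*Z).
  \end{align*}
  By Proposition~\ref{prop:invariance}, every $Y$-module has the form $j^*Z$.
\end{proof}

\section{Free operads}

An \emph{algebra} for an endofunctor $G$ is an object $B$ with a map
$GB\to B$. If $G$ is an endofunctor of a presentable $\infty$-category which
preserves sequential colimits, then the initial algebra is the colimit of
$\varnothing\to G\varnothing\to G^2\varnothing\to\cdots$, and its structure
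map is an equivalence. This is Ad\'amek's construction; see \cite[\S4.1]{GHK}.

\begin{theorem}\label{thm:free}
  The forgetful functor $\Opd(X)\to\Coll(X)$ has a left adjoint $F$. For
  $P=F(E)$, the map
  \[
  I\sqcup E\circ P\longrightarrow P
  \]
  given by the unit and the composition is an equivalence. It exhibits $P$ as
  the initial algebra of $B\mapsto I\sqcup E\circ B$.
\end{theorem}

\begin{proof}
  {\em Construction of $F(E)$.} Let $i:\TT^{\mathrm{el}}\to\TT$ be the
  inclusion of the category of elementary trees and inert maps. Call a
  presheaf $H$ on $\TT^{\mathrm{el}}$ a \emph{graph}. It consists of a space
  $H(\eta)$ of colours and a space of operations, each operation having a
  finite family of input colours and an output colour. We have
  $(i_!H)(\eta)\simeq H(\eta)$, since this holds for representable $H$ and
  both sides preserve colimits.

  The graph $i^*X$ has colours $X(\eta)$ and operations $\OO_0$. So a
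  collection $E$ is the same as a map of graphs $H_E\to i^*X$ which is an
  equivalence on colours. Factor the adjoint map as
  \[
  i_!H_E\xrightarrow{\ j\ }Y\longrightarrow X,
  \]
  a Segal extension followed by a Segal fibration. By Lemma~\ref{lem:colours},
  $Y$ is an $X$-operad. For every $X$-operad $Y'$, with underlying collection
  $P'$, we have
  \[
  \Map_{/X}(Y,Y')\simeq\Map_{/X}(i_!H_E,Y')\simeq\Map_{\Coll(X)}(E,P').
  \]
  So $Y$ is the free operad on $E$. Let $P$ be its underlying collection.

  {\em Modules over the generators.} For any graph $H\to i^*X$, the natural
  map
  \[
  i_!(H\times_{i^*X}i^*DX)\longrightarrow i_!H\times_XDX
  \]
  is an equivalence. Indeed, both sides preserve colimits in $H$, so we may
  suppose that $H$ is represented by an elementary tree $e$. Then
  $e\times_XDX\to e$ is culf by Lemma~\ref{lem:culf}, and the claim is
  Lemma~\ref{lem:culftree}, since $\In(e)=\El(e)$.

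  The graph $H'=H_E\times_{i^*X}i^*DX$ has colours $\OO_0$. Its operations are
  the pairs consisting of a morphism $f:T\to S$ and a point of $E(S)$; the
  inputs of such a pair are the fibres of $f$, and the output is $T$. Now
  $\LFib(i_!H')$ is the limit of the $\infty$-categories $\LFib(e)$ over the
  elements $e\to H'$. By Lemma~\ref{lem:lefttree}, an object of this limit is
  a collection $B$ together with a map $\prod_jB(f^{-1}(j))\to B(T)$ for each
  operation of $H'$, naturally in the operation; morphisms are described
  likewise. Summing over the operations, we find that $\Mod(i_!H_E)$ is the
  $\infty$-category of collections $B$ with a map $E\circ B\to B$.

  {\em Conclusion.} The units of $i_!H_E$ form the collection $I$. So the free
  module on the units is the initial collection $B$ equipped with maps
  $I\to B$ and $E\circ B\to B$, that is, the initial algebra of
  $I\sqcup E\circ(-)$. By Proposition~\ref{prop:key} it is also $j^*DY$. The
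  underlying collection of $j^*DY$ is $P$, its unit map is the unit of $P$,
  and its structure map is $E\circ P\to P\circ P\to P$. Finally,
  $I\sqcup E\circ(-)$ preserves sequential colimits, since these commute with
  finite products. So the structure map of its initial algebra is an
  equivalence.
\end{proof}

Let $1$ be the terminal collection. Define $\Dis_0=\varnothing$ and
$\Dis_{h+1}=I\sqcup1\circ\Dis_h$. Each map $\Dis_h\to\Dis_{h+1}$ is an
inclusion of components, and we let $\Dis$ be the union. A point of $\Dis(T)$
is a \emph{dissection} of $T$. It has a finite set of \emph{nodes}, each
labelled by an object, defined recursively as follows. A point of $I(T)$ has
no nodes. A morphism $T\to S$ with a dissection of each fibre has one node
labelled $S$, together with the nodes of those dissections. We write
$\tau_\nu$ for the label of the node $\nu$ of $\tau$.

\begin{corollary}\label{cor:dis}
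  Naturally in $E$ and $T$,
  \[
  F(E)(T)\simeq\sum_{\tau\in\Dis(T)}\ \prod_{\nu}E(\tau_\nu).
  \]
\end{corollary}

\begin{proof}
  Put $G=I\sqcup E\circ(-)$. Products distribute over sums, so by induction
  $G^h\varnothing$ is given by the same formula with $\Dis_h$ in place of
  $\Dis$, compatibly with the transition maps. Pass to the colimit.
\end{proof}

\begin{example}
  For $X=\N\FF$, a dissection of $m$ is a planar rooted tree with leaves
  numbered by $m$, and its nodes are the vertices. We recover the free
  symmetric operad on a sequence of spaces.
\end{example}

\section{The plus construction}

Let $\mathrm{Vert}:\TT^{\op}\to\FF_*$ send a tree to its set of vertices with
a base point added, as in \cite{CH1}. For a morphism $s\to t$, a vertex
$v\in t_j$ is sent to the vertex $w\in s_i$ if $\theta(i-1)<j\le\theta(i)$ and
$v$ has the same image in $t_{\theta(i)}$ as $w$. It is sent to the base point
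if there is no such $w$. This functor preserves inert maps and active maps.

\begin{definition}\label{def:Vopd}
  Let $\VV^\otimes\to\FF_*$ be a symmetric monoidal $\infty$-category, or any
  $\infty$-operad. An \emph{$X$-operad in $\VV$} is a functor
  $(\TT_{/X})^{\op}\to\VV^\otimes$ over $\FF_*$ which preserves inert maps.
  These form an $\infty$-category $\Opd(X;\VV)$.
\end{definition}

The inert maps from corollas into a tree correspond exactly to its vertices.
So $(\TT_{/X})^{\op}$ is a cartesian pattern in the sense of \cite{CH2}. For
such a pattern, algebras in a cartesian monoidal $\infty$-category
$\mathcal C$ are the same as functors to $\mathcal C$ satisfying the product
condition (\cite[\S5]{CH2}, extending \cite[2.4.1.7]{HA}). Thus
$\Opd(X;\Sp)\simeq\Opd(X)$.

\begin{theorem}\label{thm:plus}
  There is an $\infty$-operad $X^+$ with the following properties.
  \begin{enumerate}
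  \item $\Alg_{X^+}(\VV)\simeq\Opd(X;\VV)$, naturally in $\VV$.
  \item There is an essentially surjective functor from $\OO_0$ to the colours
  of $X^+$. For objects $S_1,\dots,S_n,T$, the space of operations
  $\Mul_{X^+}(S_1,\dots,S_n;T)$ is the space of dissections $\tau$ of $T$
  equipped with a numbering $\nu_1,\dots,\nu_n$ of their nodes and paths
  $\tau_{\nu_a}\simeq S_a$ in $\OO_0$. Permutations act by renumbering.
  \item If $\VV$ is presentably symmetric monoidal, the free $X$-operad on
  $E:\OO_0\to\VV$ has the value
  $\colim_{\tau\in\Dis(T)}\bigotimes_\nu E(\tau_\nu)$ at $T$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  With its inert maps marked, $(\TT_{/X})^{\op}\to\FF_*$ is an
  $\infty$-preoperad. Let $X^+$ be a fibrant replacement in the model
  structure of \cite[2.1.4.6]{HA}. It receives the universal $X$-operad, which
  gives (1).

  Restricting the universal $X$-operad to corollas gives a functor from
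  $\OO_0$ to the colours of $X^+$. The universal $X$-operad sends $x$ to the
  list of the images of the $x_v$. So it factors through the full suboperad
  spanned by the image of $\OO_0$. By universality the inclusion of this
  suboperad has a section, and hence is essentially surjective.

  Let
  \[
  M(T)=\coprod_{n\ge0}\Big(\sum_{(S_1,\dots,S_n)\in\OO_0^n}
  \Mul_{X^+}(S_1,\dots,S_n;T)\Big)_{h\Sigma_n}.
  \]
  Each $\omega\in M(T)$ has a finite family $(\omega_a)$ of inputs in $\OO_0$.
  For presentably symmetric monoidal $\VV$, the construction of free algebras
  in \cite[\S3.1.3]{HA}, applied to the map from the trivial $\infty$-operad
  on $\OO_0$ to $X^+$, gives
  \begin{equation}\label{eq:lurie}
    F(E)(T)\simeq\colim_{\omega\in M(T)}\bigotimes_aE(\omega_a).
  \end{equation}
  Take $\VV=\Sp$ and compare with Corollary~\ref{cor:dis}. For $E=1$ we get
  $M(T)\simeq\Dis(T)$. Suppose that $\omega$ corresponds to $\tau$. As a
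  functor of $E\in\Sp_{/\OO_0}$, the fibre of $F(E)(T)\to F(1)(T)$ over this
  point is corepresented both by the family of inputs of $\omega$ and by the
  family of nodes of $\tau$. By the Yoneda lemma these two families are
  equivalent over $\OO_0$, naturally in $\omega$ and $T$.

  Now $\Mul_{X^+}(S_1,\dots,S_n;T)$ is the space of $\omega\in M(T)$ together
  with an identification of their family of inputs with $(S_1,\dots,S_n)$.
  This proves (2), and \eqref{eq:lurie} becomes (3).
\end{proof}

\section{Coherence and rectification}

In this section $X$ is ordinary. By a \emph{strict} $X$-operad we mean an
$X$-operad in an ordinary symmetric monoidal category $V$. For $X=\N\Phi$ this
unwinds to the notion of $\Phi$-operad described in the introduction of
\cite{Bar}. For $X=\N\OO$ we check that it is the notion of Batanin and Markl.

Recall that an $\OO$-operad \cite{BM1} has units $1_V\to P(U)$ for trivial $U$
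and compositions $\gamma_f$, as in the introduction, with three axioms.
\begin{itemize}
\item[(i)] For $T\xrightarrow{f}S\xrightarrow{g}R$, applying $\gamma_g$ and
then $\gamma_f$ is the same as applying $\gamma_{f_i}$ for all the fibre maps
$f_i$, $i\in|R|$, and then $\gamma_{gf}$.
\item[(ii)] Inserting units at all fibres of $\id_T$ and applying
$\gamma_{\id_T}$ gives the identity of $P(T)$.
\item[(iii)] For the map $!:T\to U$ to a trivial object, inserting the unit at
$U$ and applying $\gamma_!$ gives the identity of $P(T)$.
\end{itemize}

\begin{lemma}\label{lem:BM}
  For an operadic category $\OO$, the category $\Opd(\N\OO;V)$ is equivalent
  to the category of $\OO$-operads in $V$.
\end{lemma}

\begin{proof}
  Up to equivalence, the objects of $\TT_{/\N\OO}$ are the chains
  $x=(T_0\to\cdots\to T_n)$ with $T_n$ trivial, and the vertex $v\in|T_i|$ of
  $x$ carries the fibre $x_v$ of $T_{i-1}\to T_i$. An object of
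  $\Opd(\N\OO;V)$ sends $x$ to the list of the $P(x_v)$. The active map from a
  corolla to $x$ gives $\gamma_x:\bigotimes_vP(x_v)\to P(T_0)$, which is the
  identity in height $1$. These maps determine the functor: at a vertex $w$ of
  $y$, a morphism $y\to x$ acts by $\gamma_{x^w}$, where $x^w$ is the inert
  part of $w\to y\to x$.

  By the active--inert factorisation, such a family defines a functor if and
  only if
  \begin{equation}\label{eq:functorial}
    \gamma_x=\gamma_y\circ\bigotimes\nolimits_w\gamma_{x^w}
    \qquad\text{for every active }y\to x.
  \end{equation}
  It suffices to impose this when $y$ is an inner face $d_ix$ or a degeneracy
  $s_ix$. Indeed, these generate the active maps, and the restriction of such
  a map to an inert subtree of $y$ is of the same kind or an identity.

  In heights $0$ and $2$, the maps $\gamma_x$ are units and compositions. For
  $n\ge2$, let $f:T_0\to T_1$ be the first arrow of $x$. The active map
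  $(0,1,n)$ forces the recursion
  $\gamma_x=\gamma_f\circ(\gamma_{d_0x}\otimes\id)$. Equation
  \eqref{eq:functorial} for $d_1$ in height $3$ is then (i), and for $s_0$ and
  $s_1$ in height $1$ it is (ii) and (iii).

  Conversely, assume (i)--(iii) and define $\gamma_x$ by the recursion. The
  equations for $s_0$ in height $0$ and $d_1$ in height $2$ are trivial. In
  greater heights, the equation for $d_1$ follows from (i) for
  $T_0\to T_1\to T_2$, and the equation for $s_0$ follows from (ii). The
  equation for $s_1$ in height $1$ is (iii). In all other cases $y$ has the
  same first arrow as $x$, and the equation follows by induction from the one
  for $d_0y\to d_0x$. On both sides, morphisms are families of maps commuting
  with units and compositions.
\end{proof}

Choose a set $\Omega$ and a map $\Omega\to\OO_0$ which is surjective on
$\pi_0$. For the nerve of an operadic category, take the set of objects. A
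coloured operad in sets is \emph{$\Sigma$-free} if each $\Sigma_n$ acts freely
on its set of $n$-ary operations.

\begin{theorem}\label{thm:coherence}
  If $X$ is ordinary, then $X^+$ is equivalent to the nerve of a $\Sigma$-free
  $\Omega$-coloured operad in sets. The algebras of this operad in any
  symmetric monoidal category are the strict $X$-operads.
\end{theorem}

\begin{proof}
  Regard $\Omega\to\OO_0$ as a collection. By Corollary~\ref{cor:dis},
  $\Dis_\Omega(T):=F(\Omega)(T)$ is the space of dissections of $T$ with
  labels lifted to $\Omega$. By Theorem~\ref{thm:free}, it is the colimit of
  the iterates on $\varnothing$ of the functor
  \[
  B\longmapsto\Big(T\mapsto I(T)\sqcup\coprod_{S\in\Omega}\
  \coprod_{f\in\OO(T,S)}\ \prod_{j\in|S|}B(f^{-1}(j))\Big).
  \]
  Each $\OO(T,S)$ is a set. So is $I(T)$, being a fibre of a map from a set to
  a $1$-type. Hence $\Dis_\Omega(T)$ is a set.

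  By Theorem~\ref{thm:plus}(2), the coproduct of the spaces
  $\Mul_{X^+}(S_1,\dots,S_n;T)$ over $(S_1,\dots,S_n)\in\Omega^n$ consists of
  the elements of $\Dis_\Omega(T)$ with a numbering of their nodes by
  $1,\dots,n$. This is a set with a free $\Sigma_n$-action. As $\Omega$ meets
  every equivalence class of colours, $X^+$ is equivalent to the nerve of the
  resulting operad in sets. The last claim is Theorem~\ref{thm:plus}(1).
\end{proof}

\begin{remark}\label{rem:triad}
  For an operadic category $\OO$, the monad for $\OO$-operads is thus a
  finitary polynomial monad in the sense of \cite{BB}. Moreover, a coloured
  operad in sets is an operad over an operadic category of bouquets. Its
  Grothendieck construction is an operadic category whose constant operad has
  the same algebras \cite{BM1,BM2}. We obtain an operadic category $\OO^+$,
  whose objects are the dissections with numbered nodes, such that
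  $\OO$-operads are the algebras of the constant $\OO^+$-operad. This is the
  property required of the plus construction in \cite{BM2}, and the
  construction can be iterated.
\end{remark}

A \emph{simplicial $X$-operad} is a strict $X$-operad in simplicial sets, or
equivalently a simplicial object in $\Opd(X;\Set)$. Its \emph{nerve} is its
geometric realisation in $\Opd(X)$. Weak equivalences are defined objectwise.

\begin{theorem}\label{thm:rect}
  If $X$ is ordinary, the nerve exhibits $\Opd(X)$ as the localisation of the
  category of simplicial $X$-operads at the weak equivalences.
\end{theorem}

\begin{proof}
  The condition defining $\Opd(X)\subset\PSh(\TT_{/X})$ involves only finite
  products, so limits and sifted colimits of operads are computed objectwise.
  Hence the evaluation functor $\Opd(X)\to\Sp^\Omega$ is conservative and
  preserves sifted colimits. By Corollary~\ref{cor:dis}, its left adjoint is
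  \[
  E\longmapsto\Big(T\mapsto\sum_{\tau\in\Dis_\Omega(T)}\prod_\nu
  E(\tau_\nu)\Big).
  \]
  It follows that the free operads on finite families of elements of $\Omega$
  are compact projective generators, closed under finite coproducts. Let
  $\mathcal L$ be the full subcategory they span. By \cite[5.5.8.22]{HTT},
  $\Opd(X)$ is the $\infty$-category of functors $\mathcal L^{\op}\to\Sp$
  preserving finite products.

  Since $\Dis_\Omega(T)$ is a set, the operads in $\mathcal L$ take values in
  sets. So $\mathcal L$ is an ordinary category, and $\Opd(X;\Set)$ is the
  category of product-preserving functors $\mathcal L^{\op}\to\Set$. The
  theorem of Badzioch and Bergner \cite[5.5.9.2, 5.5.9.3]{HTT} says that, for
  an ordinary category $\mathcal L$ with finite coproducts, the
  product-preserving functors from $\mathcal L^{\op}$ to simplicial sets,
  localised at the objectwise weak equivalences, are the product-preserving
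  functors to $\Sp$. This is the assertion.
\end{proof}

For other coefficients we use a special case of
\cite[Theorem~7.11]{PS}. Let $M$ be a combinatorial simplicial symmetric
monoidal model category which is tractable and pretty small in the sense of
that paper. Let $Q$ be a $\Sigma$-free coloured operad in sets whose algebras
in $M$ carry the transferred model structure. Then
$\Alg_Q(M)[W^{-1}]\simeq\Alg_Q(M[W^{-1}])$, where $W$ denotes the weak
equivalences. (The symmetric flatness hypothesis of that theorem holds because
$Q$ is $\Sigma$-free.) Theorems~\ref{thm:plus} and~\ref{thm:coherence} now
give:

\begin{corollary}
  Let $X$ be ordinary and let $M$ be as above. If the strict $X$-operads in
  $M$ carry the transferred model structure, then
  \[
  \Opd(X;M)[W^{-1}]\simeq\Opd(X;M[W^{-1}]). \qed
  \]
\end{corollary}

\section{Coloured operads}

\subsection*{Completion}

Let $X$ again be any operadic $\infty$-category. Write $\Seg(X)$ for the
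$\infty$-category of Segal fibrations $Y\to X$, and $\CSeg(X)$ for the full
subcategory of complete ones, the \emph{complete Segal operads over $X$}. We
call $Y(\eta)$ the space of \emph{colours} of $Y$. The factorisation system
gives a reflection $L:\Seg(X)\to\CSeg(X)$, whose unit is a complete Segal
extension.

For a presheaf $Y$ and a map $K\to Y(\eta)$, put
\[
Y^K(t)=Y(t)\times_{Y(\eta)^{t(\eta)}}K^{t(\eta)},
\]
where $t(\eta)$ is the set of edges of $t$. The map $Y^K\to Y$ is a Segal
fibration, since $\Sc(t)$ and $t$ have the same edges. A map $Y\to Y'$ in
$\Seg(X)$ is \emph{fully faithful} if $Y\to(Y')^{Y(\eta)}$ is an equivalence.
It suffices to check this on corollas, where it says that the map is an
equivalence on all spaces of operations with given input and output colours.

For $x\in X(\eta)$, the pullback $Y_x=Y\times_X\eta$ is a Segal space, and $Y$
is complete if and only if all the $Y_x$ are. A \emph{Dwyer--Kan equivalence}
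is a fully faithful map $Y\to Y'$ such that each $Y_x\to Y'_x$ is essentially
surjective.

\begin{theorem}\label{thm:completion}
  For $Y\in\Seg(X)$, the map $Y\to LY$ is fully faithful, and surjective on
  $\pi_0$ of the colours. A map $f$ in $\Seg(X)$ is a Dwyer--Kan equivalence
  if and only if $Lf$ is an equivalence.
\end{theorem}

\begin{proof}
  Surjectivity is Lemma~\ref{lem:colours}. Put $A=Y(\eta)$, and apply
  Proposition~\ref{prop:key} to the identity of $Y$ and to $j:Y\to LY$. We
  find that both $DY$ and $j^*D^A(LY)$ are free $Y$-modules on the units. The
  map $DY\to j^*D^A(LY)$ induced by $j$ commutes with the unit maps, so it is
  an equivalence. Its value at $\eta$ is the sum, over the groupoid of
  corollas $c$, of the maps
  \[
  Y(c)\longrightarrow A\times_{LY(\eta)}LY(c)\times_{LY(\eta)^{c_0}}A^{c_0}
  =(LY)^A(c).
  \]
  Hence $j$ is fully faithful.

  Let $f:Y\to Y'$ be a Dwyer--Kan equivalence. Full faithfulness of $Lf$ can
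  be tested on colours coming from $Y$, since these meet every component.
  There it follows from full faithfulness of $f$ and of the two units. Also
  $Lf$ is essentially surjective, because $Y\to Y'\to LY'$ is. A Dwyer--Kan
  equivalence of complete Segal spaces is an equivalence \cite[\S7]{Rezk}, so
  each $(LY)_x\to(LY')_x$ is an equivalence. Thus $Lf$ is an equivalence on
  colours. Being fully faithful, it is an equivalence.

  Conversely, suppose that $Lf$ is an equivalence. Then $Y\to LY'$ is fully
  faithful and essentially surjective. As $Y'\to LY'$ is fully faithful, $f$
  has both properties too.
\end{proof}

\subsection*{Rectification with varying colours}

Now let $X$ be ordinary, and let $K\to X(\eta)$ be a map of sets. The edge
sets of the four trees in \eqref{eq:upper} form a pushout, so $X^K$ is an
operadic $\infty$-category. It is ordinary: its space of objects has discrete
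fibres over $\OO_0$, and its hom-spaces are subsets of those of $X$. Since
$X^K\to X$ is a Segal fibration, an $X^K$-operad is the same as an object of
$\Seg(X)$ with colours $K$.

A \emph{simplicial coloured $X$-operad} is a set $K\to X(\eta)$ together with
a simplicial $X^K$-operad $P$. A morphism $(K,P)\to(K',P')$ is a map $K\to K'$
over $X(\eta)$ together with a map from $P$ to the restriction of $P'$. The
nerve takes values in the full subcategory $\Seg_0(X)\subset\Seg(X)$ of
objects with a set of colours. A morphism is a \emph{Dwyer--Kan equivalence}
if its nerve is. In other words, it is a weak equivalence on the simplicial
sets of operations, and essentially surjective on the homotopy categories
formed by the operations over each trivial object.

\begin{theorem}\label{thm:coloured}
  If $X$ is ordinary, the completed nerve exhibits $\CSeg(X)$ as the
  localisation of the category of simplicial coloured $X$-operads at the
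  Dwyer--Kan equivalences.
\end{theorem}

\begin{proof}
  We show that the nerve, as a functor to $\Seg_0(X)$, and the functor
  $L:\Seg_0(X)\to\CSeg(X)$ are both localisations. Their composite is then the
  localisation at the maps it inverts. By Theorem~\ref{thm:completion}, those
  are the Dwyer--Kan equivalences.

  {\em The nerve.} Its domain and codomain are cartesian fibrations over
  $\Set_{/X(\eta)}$, by restriction of colours. Restriction preserves weak
  equivalences and commutes with the nerve. By \cite[Proposition~2.1.4]{Hin},
  localising a cartesian fibration at a class of fibrewise maps preserved by
  restriction yields the cartesian fibration whose fibres are the localised
  fibres. On the fibre over $K$, the nerve is a localisation by
  Theorem~\ref{thm:rect} for $X^K$. Hence it is a localisation.

  {\em The completion.} Let $\mathcal A$ be the $\infty$-category of pairs
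  $(Y,K)$, where $Y\in\CSeg(X)$ and $K$ is a set with a map to $Y(\eta)$ which
  is surjective on $\pi_0$. The functor $\Seg_0(X)\to\mathcal A$ given by
  $Y\mapsto(LY,Y(\eta))$ is left adjoint to $(Y,K)\mapsto Y^K$. The unit is an
  equivalence because $Y\to LY$ is fully faithful. The counit is an
  equivalence because $Y^K\to Y$ is a Dwyer--Kan equivalence. It therefore
  suffices to treat the projection $p:\mathcal A\to\CSeg(X)$.

  Let $\mathcal W$ be the class of maps inverted by $p$, and let
  $\Fun([n],\mathcal A)^{\mathcal W}$ be the subcategory of natural
  transformations with components in $\mathcal W$. By
  \cite[Theorem~3.8]{MG}, the localisation $\mathcal A[\mathcal W^{-1}]$ is
  the Rezk completion of the simplicial space whose $n$th term is the
  classifying space of $\Fun([n],\mathcal A)^{\mathcal W}$. So it is enough to
  show that the functor
  \[
  \Fun([n],\mathcal A)^{\mathcal W}\longrightarrow\Map([n],\CSeg(X)),
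  \]
  whose codomain is a space, has weakly contractible fibres.

  The fibre over $Y_0\to\cdots\to Y_n$ consists of the chains of sets
  $K_0\to\cdots\to K_n$ with compatible maps $K_i\to Y_i(\eta)$ which are
  surjective on $\pi_0$. It is nonempty: choose $K_0$, and obtain $K_{i+1}$
  from $K_i$ by adding a point for each component of $Y_{i+1}(\eta)$. It has
  binary coproducts, given by disjoint union. A nonempty $\infty$-category
  with binary coproducts is weakly contractible.
\end{proof}

\begin{corollary}
  For every operator category $\Phi$, Barwick's $\infty$-category of complete
  Segal $\Phi$-operads is the localisation of the category of simplicial
  coloured $\Phi$-operads at the Dwyer--Kan equivalences.
\end{corollary}

\begin{proof}
  A complete Segal $\Phi$-operad \cite[\S2]{Bar} is a presheaf on
  $\Delta_\Phi$ satisfying three conditions. First, its value on a chain
  $T_0\to\cdots\to T_n$ is the product of its values on the fibres of that
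  chain over the points of $T_n$. Second, it satisfies the Segal condition
  along the chain. Third, its restriction to $\Delta$ is local for $J\to\eta$.

  The objects of $\Delta^1_\Phi$ over a given chain form a disjoint union of
  categories, indexed by the points of $T_n$, whose terminal objects are these
  fibres. So the first condition says that the presheaf is right Kan extended
  from $\Delta^1_\Phi=\TT_{/\N\Phi}$. Such presheaves are the same as maps
  $Y\to\N\Phi$. The second condition then says that this map is a Segal
  fibration, and the third says that it is complete. Thus Barwick's
  $\infty$-category is $\CSeg(\N\Phi)$, and Theorem~\ref{thm:coloured}
  applies by Example~\ref{ex:operator}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} J.~Baez and J.~Dolan, \emph{Higher-dimensional algebra III:
$n$-categories and the algebra of opetopes}, Adv. Math. 135 (1998).

\bibitem{Bar} C.~Barwick, \emph{From operator categories to higher operads},
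Geom. Topol. 22 (2018).

\bibitem{BB} M.~Batanin and C.~Berger, \emph{Homotopy theory for algebras over
polynomial monads}, Theory Appl. Categ. 32 (2017).

\bibitem{BKW} M.~Batanin, J.~Kock and M.~Weber, \emph{Operadic categories as
(pseudo)-simplicial groupoids}, arXiv:2606.15671.

\bibitem{BM1} M.~Batanin and M.~Markl, \emph{Operadic categories and duoidal
Deligne's conjecture}, Adv. Math. 285 (2015).

\bibitem{BM2} M.~Batanin and M.~Markl, \emph{Operadic categories as a natural
environment for Koszul duality}, Compositionality 5(3) (2023).

\bibitem{BM3} M.~Batanin and M.~Markl, \emph{Koszul duality for operadic
categories}, Compositionality 5(4) (2023).

\bibitem{Ber} J.~Bergner, \emph{Three models for the homotopy theory of
homotopy theories}, Topology 46 (2007).

\bibitem{BLR} T.~Blom, F.~Loubaton and J.~Ruit, \emph{Day convolution for
algebraic patterns}, arXiv:2603.29815.

\bibitem{BHL} P.~Borthelle, T.~Hirschowitz and A.~Lafont, \emph{A cellular
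Howe theorem}, Proceedings of LICS 2020.

\bibitem{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and
explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem{CH1} H.~Chu and R.~Haugseng, \emph{Enriched $\infty$-operads}, Adv.
Math. 361 (2020).

\bibitem{CH2} H.~Chu and R.~Haugseng, \emph{Free algebras through Day
convolution}, Algebr. Geom. Topol. 22 (2022).

\bibitem{CHH} H.~Chu, R.~Haugseng and G.~Heuts, \emph{Two models for the
homotopy theory of $\infty$-operads}, J. Topol. 11 (2018).

\bibitem{CM} D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal sets and
simplicial operads}, J. Topol. 6 (2013).

\bibitem{FGKPW} M.~Feller, R.~Garner, J.~Kock, M.~Proulx and M.~Weber,
\emph{Every $2$-Segal space is unital}, Commun. Contemp. Math. 23 (2021).

\bibitem{GKW} R.~Garner, J.~Kock and M.~Weber, \emph{Operadic categories and
d\'ecalage}, Adv. Math. 377 (2021).

\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via
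non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem{GHK} D.~Gepner, R.~Haugseng and J.~Kock, \emph{$\infty$-Operads as
analytic monads}, Int. Math. Res. Not. (2022).

\bibitem{Hac} P.~Hackney, \emph{Operadic categories and $2$-Segal sets},
arXiv:2312.00756.

\bibitem{HK} P.~Hackney and J.~Kock, \emph{Culf maps and edgewise
subdivision}, arXiv:2210.11191.

\bibitem{Hin} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology
Homotopy Appl. 18 (2016).

\bibitem{Kel} G.~M.~Kelly, \emph{A unified treatment of transfinite
constructions for free algebras, free monoids, colimits, associated sheaves,
and so on}, Bull. Austral. Math. Soc. 22 (1980).

\bibitem{Lack} S.~Lack, \emph{Operadic categories and their skew monoidal
categories of collections}, High. Struct. 2 (2018).

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
Princeton University Press, 2009.

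\bibitem{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr.
Geom. Topol. 19 (2019).

\bibitem{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification
of colored symmetric operads}, J. Topol. 11 (2018).

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy
theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Trn} D.~Trnka, \emph{Category-colored operads, internal operads, and
Markl $\mathbb O$-operads}, arXiv:2304.02446.

\bibitem{Wal} T.~Walde, \emph{$2$-Segal spaces as invertible
$\infty$-operads}, Algebr. Geom. Topol. 21 (2021).

\end{thebibliography}

\end{document}
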